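\documentclass[12pt]{iopart}
\usepackage{iopams}
\begin{document}

\title[Flux of Dark Soliton States]
      {Flux of Dark Soliton States in Three-Dimensional Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An exact sum rule for the particle flux of solitary waves in a harmonic waveguide is derived from the three-dimensional Gross-Pitaevskii equation. It applies to dark solitons, solitonic vortices, vortex rings and every other travelling wave of finite energy, at any strength of the repulsive interaction. Each wave slower than sound is shown to remove atoms from the condensate and, if it moves, to carry a net flux against its own motion. No solitary wave travels at the speed of sound, and a faster one would have to carry a flux along its motion. The flux is bounded from above and below with constants that do not depend on the density or on the type of wave. These results concern the quantity that is measured by the centroid of a Bragg spectrum.
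\end{abstract}

\maketitle

\section{Introduction}

Phase imprinting made dark solitons available for experiments with Bose-Einstein condensates (BECs)~\cite{Burger,Denschlag}. It soon became clear that they belong to a larger family of solitary waves. Planar solitons were seen to decay into vortex rings~\cite{Anderson}, and solitonic vortices were identified in elongated Fermi and Bose gases~\cite{Ku,Donadello}. The flow inside a soliton was studied by Bongs {\it et al}~\cite{Bongs}. Using position resolved Bragg spectroscopy and one-dimensional simulations, they found that a moving dark soliton carries a particle flux against its direction of motion. Recently velocity fields have also been imaged in two-dimensional condensates~\cite{Zhang,Kath}.

In one dimension the direction of the flux can be read off from the explicit soliton solution~\cite{Tsuzuki}, and effective one-dimensional models likewise give density depressions~\cite{Jackson}. The condensates of~\cite{Bongs}, however, have a chemical potential $\mu\approx 7\hbar\omega_\perp$, where $\omega_\perp$ is the radial trap frequency. The planar soliton is unstable above $2.65\,\hbar\omega_\perp$~\cite{Mateo}, and at such densities the solitary waves contain vortex lines, around which atoms flow in both directions. These waves have been computed numerically by Komineas and Papanicolaou~\cite{KP1,KP2} and by Mu\~noz Mateo and Brand~\cite{Mateo}. Their net flux is tied to the number of missing atoms~\cite{Pitaevskii}, whose sign is known from limiting cases and from the computed branches. The virial relation of~\cite{KP1} has an indefinite integrand and does not fix this sign. Rigorous results, such as the exclusion of sonic or supersonic waves by integral identities~\cite{Gravejat,Maris} and the recent construction of solitonic travelling waves in a strip~\cite{GP}, concern backgrounds of uniform density.

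In this article we determine the direction of the net flux for all solitary waves in a harmonic waveguide and bound its magnitude. We make no assumption on the symmetry, the vortex content or the stability of the wave, and we use neither a one-dimensional reduction nor the Thomas-Fermi approximation.

\section{Properties of solitary waves}

We consider atoms of mass $m$ with coupling constant $g>0$ in the potential $m\omega_\perp^2r^2/2$, where $r$ is the distance from the $x$-axis. We set $\hbar=m=\omega_\perp=1$ and absorb $g$ into the density. A wave $\Psi=\rme^{-\rmi\mu t}\psi(x-ut,\vec r_\perp)$ with velocity $u$ solves the Gross-Pitaevskii equation if
\begin{equation}
-\rmi u\,\partial_x\psi=\left(-\frac12\nabla^2+\frac{r^2}{2}+|\psi|^2-\mu\right)\psi .
\label{gpe}
\end{equation}
For $\mu>1$ the ground state is the positive solution $f(r)$ which is independent of $x$ and decays at large $r$. Its density $\rho=f^2$ gives the line density $n_1$ and the speed of sound $c$~\cite{Zaremba},
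\begin{equation}
n_1=\int\rho\,\rmd A,\qquad c^2=n_1\frac{\rmd\mu}{\rmd n_1},
\label{sound}
\end{equation}
where $\int\rmd A$ denotes integration over a cross section.

As in~\cite{Lassoued} we factor out the ground state and write
\begin{equation}
\psi=fw,\qquad \eta=1-|w|^2,\qquad \delta n=|\psi|^2-\rho=-\rho\eta .
\end{equation}
The grand canonical excitation energy is then $E=\int(\varepsilon_x+\varepsilon_\perp+\varepsilon_n)\,\rmd x$, with
\begin{equation}
\fl
\varepsilon_x=\frac12\int\rho|\partial_xw|^2\rmd A,\qquad
\varepsilon_\perp=\frac12\int\rho|\nabla_\perp w|^2\rmd A,\qquad
\varepsilon_n=\frac12\int(\delta n)^2\rmd A .
\end{equation}
By a {\it solitary wave} we mean any bounded solution of (\ref{gpe}) with $0<E<\infty$. The number of missing atoms per unit length and the flux through a cross section are
\begin{equation}
\nu(x)=-\int\delta n\,\rmd A,\qquad
j(x)=\int{\rm Im}\,(\psi^*\partial_x\psi)\,\rmd A .
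\end{equation}
Their integrals along the guide are the number of missing atoms $\Delta N$ and the net flux $J$. Both are understood as limits of integrals over $-L_1<x<L_2$ for $L_1,L_2\to\infty$.

With units restored, our main result reads as follows.

\medskip\noindent
{\it For every $\mu>\hbar\omega_\perp$ and every solitary wave one has $u^2\neq c^2$. The limits $\Delta N$ and $J=-u\,\Delta N$ exist, and}
\begin{equation}
0<g\int(\delta n)^2\,\rmd^3r\;\le\; m\,(c^2-u^2)\,\Delta N\;\le\;\frac32E .
\label{main}
\end{equation}
{\it In particular, the net flux is opposite to the motion whenever $0<|u|<c$. It would be parallel to the motion for $|u|>c$.}
\medskip

The relation $J=-u\,\Delta N$ is just particle conservation. The new statement is (\ref{main}). For comparison, the one-dimensional soliton $\rmi u+\kappa\tanh\kappa x$ with $\kappa^2=1-u^2$ has $c=1$, $\Delta N=2\kappa$ and $E=\int(\delta n)^2\rmd x=4\kappa^3/3$. It attains the upper bound and exceeds the lower one by a factor $3/2$.

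The difficulty in three dimensions is that the wave equation determines the density change weighted with $\rho$, whereas the flux involves the unweighted change. Since $\delta n$ has no fixed sign, one does not control the other. We will connect them through the balance of transverse forces, tested against the displacement that the ground state undergoes when atoms are added. We therefore first study the condensate without a solitary wave.

\section{Displacement field of the ground state}
\label{ground}

We use the following standard facts (see e.g.~\cite{LSY}). The function $f$ is smooth, radial and non-increasing, and it is the zero energy ground state of $L=-\frac12\nabla_\perp^2+\frac12r^2+\rho-\mu$. Hence $L+2\rho$ is positive definite and its inverse preserves positivity. It follows that $f$ depends smoothly on $\mu$, with $\partial_\mu f=(L+2\rho)^{-1}f>0$. Comparison with $\rme^{-r^2/4}$ and elliptic estimates show that $f$, $\partial_\mu f$ and their derivatives decay faster than any power of $r$.

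Let $\langle\cdot\rangle$ be the average with weight $\rho\,\rmd A/n_1$. The relative response of the density to the chemical potential is
\begin{equation}
h=\partial_\mu\ln\rho>0,\qquad \bar h\equiv\langle h\rangle=1/c^2,
\end{equation}
where the last equality is (\ref{sound}). We define a radial field $\vec z=z(r)\,\vec r_\perp/r$, regular on the axis, by
\begin{equation}
\nabla_\perp\cdot(\rho\vec z\,)=(1-c^2h)\,\rho .
\label{zdef}
\end{equation}
This is Moser's construction of a flow that carries one density into another~\cite{Moser}. When $\ln n_1$ grows by a small amount $\epsilon$, the circle enclosing a fixed fraction of the atoms moves outwards by $\epsilon z$. The aim of this section is to prove that, for all $\mu>1$ and all $r$,
\begin{equation}
0\le\frac zr\le\frac12,\qquad 0\le\nabla_\perp\cdot\vec z\le1 .
\label{zbounds}
\end{equation}

\subsection{Radial equations}

In this section a prime denotes the derivative with respect to $s=r^2/2$. We introduce
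\begin{equation}
b=-\rho'/\rho\ge0,\qquad \sigma=sb,\qquad p=b\rho=-\rho' .
\end{equation}
The ground state equation $(sf')'=(s+\rho-\mu)f$ becomes
\begin{equation}
\sigma'=\frac12\sigma b+2(\mu-s-\rho).
\label{riccati}
\end{equation}
Its derivative can be written in the two equivalent forms
\begin{eqnarray}
sb''+(2-\sigma)b'=2p-2+\frac12b^2,\label{beq}\\
\sigma''-b\sigma'=2p-2-\frac12b^2.\label{sigeq}
\end{eqnarray}
We also need the operator
\begin{equation}
\mathcal{A}\varphi=-\frac{1}{4\rho}\nabla_\perp\cdot(\rho\nabla_\perp\varphi)+\rho\varphi
=-\frac{(s\rho\varphi')'}{2\rho}+\rho\varphi ,
\end{equation}
which satisfies $(L+2\rho)(f\varphi)=2f\mathcal{A}\varphi$. The equation for $\partial_\mu f=fh/2$ and equations (\ref{riccati})--(\ref{sigeq}) give
\begin{equation}
\mathcal{A}1=\rho,\qquad \mathcal{A}h=1,\qquad \mathcal{A}\sigma=\Lambda,\qquad \mathcal{A}b=M,
\label{actions}
\end{equation}
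where
\begin{equation}
\Lambda=2s+\rho-\mu,\qquad
M=1-\frac{b^2}{4}+\frac{b'}{2},\qquad
sM=\mu-\rho-\frac b2 .
\label{LM}
\end{equation}
For any two functions the Wronskian
\begin{equation}
W[\varphi,\chi]=s\rho(\varphi'\chi-\varphi\chi')
\quad\mbox{obeys}\quad
W'=2\rho\,(\varphi\mathcal{A}\chi-\chi\mathcal{A}\varphi).
\label{wronski}
\end{equation}

We will repeatedly use an elementary argument of Sturm type, which we call the {\it sign rule}. Let $W(s_0)\ge0$ and $W\to0$ at infinity, and let $W'$ be a positive function times $\Gamma$ for $s>s_0$. Suppose that on each interval where $W<0$ the function $\Gamma$, once negative, stays negative. This holds in particular if $\Gamma$ is non-increasing there. Then $W\ge0$ for all $s\ge s_0$. Indeed, $W$ would tend to zero at both ends of a maximal interval on which it is negative. Hence $W'$ would be negative at some point of the interval and positive at a later one, contrary to the assumption.

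\subsection{Density profile}

We first show that
\begin{equation}
0<b<2,\qquad b'\ge0,\qquad p<2 .
\label{profile}
\end{equation}
A zero of $b$ would be a minimum. The left-hand side of (\ref{beq}) would be non-negative there, also if $s=0$, while the right-hand side would equal $-2$. Thus $b>0$, and $\rho$ is strictly decreasing.

The function $s\rme^{-s}(f+f')=s\rme^{-s}f(1-b/2)$ vanishes at $s=0$ and at infinity, and its derivative is $(\rho-\mu+1)\rme^{-s}f$. It therefore first rises and then falls, so that $b<2$ for $s>0$. By (\ref{riccati}), $b'$ is then bounded as well. Together with the decay of $f$ and $\partial_\mu f$, this makes all functions to which we apply the sign rule vanish at infinity.

Equation (\ref{beq}) can be written as
\begin{equation}
(s^2\rho b')'=2s\rho\left(\frac{b^2}{4}+b\rho-1\right).
\end{equation}
The bracket decreases wherever $b'<0$, and the sign rule gives $b'\ge0$. This also yields $b(0)<2$ and $M>0$.

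It remains to bound $p$. Equation (\ref{sigeq}) shows that the derivative of $\rho(\sigma'+\rho)/2$ is $-\rho(1+b^2/4)$. Therefore
\begin{equation}
\frac{\rho}{2}(\sigma'+\rho)=\int_s^\infty\rho\left(1+\frac{b^2}{4}\right)\rmd s
\le\frac\rho b+\frac\rho2 ,
\label{firstint}
\end{equation}
where we used $\int_s^\infty b\rho\,\rmd s=\rho$, $b'\ge0$ and $b^2/4\le b/2$. Since $p\to0$ at infinity, it has a maximum at some $s_0\ge0$. Suppose that $p(s_0)\ge2$. Then $2/b\le\rho$ at $s_0$, and (\ref{firstint}) gives $\sigma'(s_0)\le1$.

If $s_0>0$, the conditions $p'=0$ and $p''\le0$ read $b'=b^2$ and $b''\le2b^3$. If $s_0=0$, the condition $p'\le0$ reads $b'\le b^2$. In both cases $\sigma'=b+s_0b^2$, and the left-hand side of (\ref{beq}) is at most $2b^2+s_0b^3$. Thus $b+s_0b^2\le1$ and
\begin{equation}
2p\le2+\frac32b^2+s_0b^3\le2+b+\frac12b^2\le\frac72
\end{equation}
at $s_0$. This contradicts $p(s_0)\ge2$ and completes the proof of (\ref{profile}).

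\subsection{Response to added atoms}

We now derive three monotonicity properties of $h$.

First, $W[h,1]=s\rho h'$ has the derivative $2\rho(\rho h-1)$. Since $\rho h$ decreases wherever $h'<0$, the sign rule gives
\begin{equation}
h'\ge0 .
\label{hmono}
\end{equation}
Integrating the same derivative gives $\langle\rho h\rangle=1$. As $\rho$ decreases and $h$ increases, Chebyshev's inequality implies $1\le\langle\rho\rangle\bar h$. The lowest level of the two-dimensional oscillator is $1$, so the ground state equation gives $\langle\rho\rangle\le\mu-1$. Hence
\begin{equation}
\bar h\,(\mu-1)\ge1 .
\label{cbound}
\end{equation}

Second, let $R=\sigma/h$. By (\ref{actions}) and (\ref{wronski}), $W[\sigma,h]=s\rho h^2R'$ has the derivative $2\rho h(R-\Lambda)$. Now $\Lambda'=2-p>0$ by (\ref{profile}), so $R-\Lambda$ decreases wherever $R'<0$. The sign rule gives
\begin{equation}
R'\ge0 .
\label{Rmono}
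\end{equation}
For $s\ge1$ this implies $h\le\sigma/R(1)$ and $0\le h'\le h\sigma'/\sigma$. Thus $h$ and $h'$ grow at most polynomially.

Third, let $t=h-\bar h$. By (\ref{hmono}) the region $t>0$ is a half-line $s>s_*$ with $t(s_*)=0$. We claim that
\begin{equation}
(t/b)'\ge0\qquad\mbox{for }s>s_* .
\label{tmono}
\end{equation}
The Wronskian $W[t,b]=s\rho b^2(t/b)'$ is non-negative at $s_*$. Since $\mathcal{A}t=1-\bar h\rho$, its derivative is $2\rho bM\,\Gamma$ with
\begin{equation}
\Gamma=\frac tb-y,\qquad y=\frac{1-\bar h\rho}{M}.
\end{equation}
From (\ref{LM}) we have $sM'=p-b'/2-M\le p$. Wherever $\bar h\rho\le1$ we therefore find
\begin{equation}
\fl
sM^2y'=\bar h\,p\,sM-(1-\bar h\rho)\,sM'
\ge p\left[\bar h\left(\mu-\frac b2\right)-1\right]\ge0 ,
\end{equation}
by $b<2$ and (\ref{cbound}). Suppose now that $\Gamma<0$ at a point of an interval on which $W[t,b]<0$. At this point $y>t/b>0$, so $\bar h\rho<1$ there and at all larger $s$. On the rest of the interval $y$ does not decrease and $t/b$ decreases, so $\Gamma$ stays negative. The sign rule gives (\ref{tmono}).

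\subsection{Bounds on the displacement}

The solution of (\ref{zdef}) is expressed through
\begin{equation}
Q(s)=-\int_0^st\rho\,\rmd s=\int_s^\infty t\rho\,\rmd s
\end{equation}
as
\begin{equation}
\frac zr=\frac{c^2Q}{2s\rho},\qquad
\nabla_\perp\cdot\vec z=c^2\left(\frac{bQ}{\rho}-t\right).
\end{equation}
The bounds (\ref{zbounds}) are thus equivalent to
\begin{equation}
0\le Q\le\bar hs\rho,\qquad t\rho\le bQ\le h\rho .
\end{equation}
We prove these four inequalities in turn.

\begin{enumerate}
\item The function $t$ is non-decreasing and has zero mean, so $Q\ge0$.

\item The function $\bar hs\rho-Q$ vanishes at $s=0$ and at infinity, and its derivative is $\rho h(1-\bar hR)$. By (\ref{Rmono}) and the sign rule it is non-negative.

\item Where $t\le0$, the inequality $t\rho\le bQ$ follows from (i). Where $t>0$, equation (\ref{tmono}) gives
\[
Q=\int_s^\infty\frac tb\,b\rho\,\rmd s\ge\frac{t\rho}{b}.
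\]

\item Where $\bar hR\le1$, (ii) gives $bQ\le\bar h\sigma\rho\le h\rho$. The remaining region $\bar hR>1$ is a half-line by (\ref{Rmono}). On it $(h/b)'=(s/R)'\le1/R<\bar h$, and so
\[
\left(\frac{\rho h}{b}-Q\right)'=\rho\left[\left(\frac hb\right)'-\bar h\right]<0 .
\]
Since $\rho h/b-Q$ vanishes at infinity, it is positive on this half-line.
\end{enumerate}
This proves (\ref{zbounds}). Because $\partial_rz=\nabla_\perp\cdot\vec z-z/r$, we also have
\begin{equation}
-\frac12\le\partial_rz\le1 .
\label{strain}
\end{equation}

\section{Flux associated with a solitary wave}

We now return to a solitary wave. In terms of $w$, equation (\ref{gpe}) reads
\begin{equation}
-\rmi u\,\partial_xw+\frac12\partial_x^2w
=-\frac{1}{2\rho}\nabla_\perp\cdot(\rho\nabla_\perp w)-\rho\eta\,w .
\label{weq}
\end{equation}
All identities below are obtained by projecting this equation, at fixed $x$, with the scalar product $(F,G)=\int\rho F^*G\,\rmd A$.

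\subsection{Behaviour at large distances}

Bounded solutions of (\ref{gpe}) are smooth. Kato's inequality, applied to $\rme^{-\rmi ux}\psi$, gives
\begin{equation}
\nabla^2|\psi|\ge(r^2-2\mu-u^2)\,|\psi| .
\end{equation}
For large $r$ the coefficient exceeds $1$ and $\rme^{-r^2/4}$ satisfies the opposite inequality. The maximum principle yields $|\psi|\le C\rme^{-r^2/4}$ uniformly in $x$. By interior elliptic estimates the derivatives of $\psi$ obey the same bound up to powers of $r$.

Every integrand below can be rewritten in terms of $\psi$, $f$ and their derivatives, with coefficients that grow at most polynomially by section~\ref{ground}. We may therefore integrate by parts over a cross section and differentiate under the integral sign.

The functions $\partial_x\psi$, $\delta n$ and $f\nabla_\perp w=\nabla_\perp\psi+\frac12b\,\psi\,\vec r_\perp$ are uniformly continuous. They are square integrable because $E<\infty$, and so they tend to zero as $|x|\to\infty$. By dominated convergence, $\nu$, $\rmd\nu/\rmd x$, $j$ and the three energy densities tend to zero as well. No rate of decay in $x$ will be needed.

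\subsection{Axial balance}

The imaginary part of the projection of (\ref{weq}) on $w$ gives $\rmd(j+u\nu)/\rmd x=0$. The real part of the projection on $\partial_xw$ gives $\rmd(\varepsilon_x-\varepsilon_\perp-\varepsilon_n)/\rmd x=0$. Both constants vanish at infinity, so
\begin{equation}
j=-u\,\nu,\qquad \varepsilon_x=\varepsilon_\perp+\varepsilon_n .
\label{conserved}
\end{equation}
The left-hand side of (\ref{weq}), projected on $w$, has the real part $uj-\frac14\rmd^2\nu/\rmd x^2-\varepsilon_x$. The right-hand side gives $\varepsilon_\perp+2\varepsilon_n-\int\rho^2\eta\,\rmd A$. With $j=-u\nu$ we obtain
\begin{equation}
\int\rho^2\eta\,\rmd A-u^2\nu
=\frac14\frac{\rmd^2\nu}{\rmd x^2}+\varepsilon_x+\varepsilon_\perp+2\varepsilon_n .
\label{axial}
\end{equation}
Note that $\delta n\equiv0$ would force $\varepsilon_x=\varepsilon_\perp=0$ and hence $E=0$. Every solitary wave therefore has $\int(\delta n)^2\rmd^3r>0$.

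For a uniform background the first term in (\ref{axial}) would be $c^2\nu$, and the sign of $\Delta N$ would follow at once. In the trap this term has to be found separately.

\subsection{Transverse balance}

Consider the operator
\begin{equation}
D=\vec z\cdot\nabla_\perp+\frac\tau2,\qquad \tau=1-c^2h .
\end{equation}
By (\ref{zdef}) it is antisymmetric, $(DF,G)=-(F,DG)$. We take twice the real part of the projection of (\ref{weq}) on $Dw$.

Antisymmetry gives ${\rm Re}\,(D\partial_xw,\partial_xw)=0$ and ${\rm Im}\,(D\partial_xw,w)={\rm Im}\,(Dw,\partial_xw)$. The left-hand side is therefore a total derivative $\rmd B/\rmd x$, with
\begin{equation}
B=u\,{\rm Im}\,(Dw,w)+{\rm Re}\,(Dw,\partial_xw).
\end{equation}
Each term of $B$ contains a factor $f\nabla_\perp w$ or $\partial_x\psi$, so $B\to0$ as $|x|\to\infty$.

The first term on the right-hand side of (\ref{weq}) contributes
\begin{eqnarray}
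\fl
{\rm Re}\int\rho\,\nabla_\perp(Dw)^*\cdot\nabla_\perp w\,\rmd A
=S+\frac12\int\rho\,(\vec z\cdot\nabla_\perp+\tau)|\nabla_\perp w|^2\,\rmd A\nonumber\\
+\frac{c^2}{4}\int\rho\,\nabla_\perp h\cdot\nabla_\perp\eta\,\rmd A ,
\label{grad}
\end{eqnarray}
where, in polar coordinates $(r,\theta)$,
\begin{equation}
S=\int\rho\left[\partial_rz\,|\partial_rw|^2+\frac zr\,\frac{|\partial_\theta w|^2}{r^2}\right]\rmd A .
\end{equation}
The second term on the right of (\ref{grad}) vanishes by (\ref{zdef}). After an integration by parts, $\mathcal{A}h=1$ turns the last term into $c^2\int\rho\eta(1-\rho h)\,\rmd A$.

The nonlinear term of (\ref{weq}) contributes
\begin{equation}
\fl
\int\rho^2\eta\left[\vec z\cdot\nabla_\perp\eta-\tau(1-\eta)\right]\rmd A
=\frac12\int(\delta n)^2\,\nabla_\perp\cdot\vec z\;\rmd A-\int\rho^2\eta\,(1-c^2h)\,\rmd A .
\end{equation}
Here we integrated by parts and used $\nabla_\perp\cdot(\rho^2\vec z\,)=2\tau\rho^2-\rho^2\,\nabla_\perp\cdot\vec z$. In the sum of the two contributions the terms containing $\rho^2\eta h$ cancel, and we arrive at
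\begin{equation}
\int\rho^2\eta\,\rmd A
=c^2\nu+S+\frac12\int(\delta n)^2\,\nabla_\perp\cdot\vec z\;\rmd A-\frac{\rmd B}{\rmd x}.
\label{transverse}
\end{equation}
Apart from a total derivative, the weighted density change thus equals $c^2\nu$ plus terms quadratic in the excitation.

\subsection{Sum rule}

Inserting (\ref{transverse}) into (\ref{axial}) and eliminating $\varepsilon_x$ with (\ref{conserved}), we obtain
\begin{equation}
(c^2-u^2)\,\nu=q+\frac{\rmd}{\rmd x}\left(B+\frac14\frac{\rmd\nu}{\rmd x}\right),
\label{local}
\end{equation}
with
\begin{equation}
\fl
q=\int\left[(1-\partial_rz)\,\rho|\partial_rw|^2
+\left(1-\frac zr\right)\rho\frac{|\partial_\theta w|^2}{r^2}
+\frac{3-\nabla_\perp\cdot\vec z}{2}\,(\delta n)^2\right]\rmd A .
\label{q}
\end{equation}
By (\ref{zbounds}) and (\ref{strain}), the three coefficients in (\ref{q}) lie in the intervals $[0,\frac32]$, $[\frac12,1]$ and $[1,\frac32]$ respectively. Consequently, at every $x$,
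\begin{equation}
2\varepsilon_n\le q\le3(\varepsilon_\perp+\varepsilon_n)=\frac32(\varepsilon_x+\varepsilon_\perp+\varepsilon_n).
\label{qbounds}
\end{equation}
In particular $q$ is integrable and its integral is strictly positive.

We now integrate (\ref{local}) from $-L_1$ to $L_2$ and let $L_1,L_2\to\infty$. The boundary terms vanish. For $u^2=c^2$ this would give $\int q\,\rmd x=0$, so there is no sonic solitary wave. For $u^2\ne c^2$ it shows that $\Delta N$ exists and satisfies the exact sum rule
\begin{equation}
(c^2-u^2)\,\Delta N=\int q\,\rmd x .
\label{sumrule}
\end{equation}
Equation (\ref{conserved}) gives $J=-u\,\Delta N$, and (\ref{qbounds}) gives (\ref{main}). This completes the proof.

\section{Limiting cases and Bragg spectroscopy}

The sum rule can be compared with the known limits. These limits are taken formally and play no role in the proof. For $\mu\to1$ the transverse profile becomes rigid, so that $z\to0$ and $\varepsilon_\perp$ is negligible. One recovers the one-dimensional relation $(c^2-u^2)\Delta N=3E/2$. In the Thomas-Fermi limit $\rho=\mu-r^2/2$, $c^2=\mu/2$ and $z=r/4$, and (\ref{sumrule}) becomes
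\begin{equation}
(c^2-u^2)\,\Delta N=\frac34E+\frac12\int(\delta n)^2\rmd^3r .
\end{equation}
For a planar soliton at rest the last term is $E/2$, and $c^2\Delta N/E=5/4$. For a solitonic vortex at rest it is negligible to logarithmic accuracy, and the ratio is $3/4$. Both values agree with the asymptotic formulas given in~\cite{Mateo}.

Along a smooth family of waves at rest one has the thermodynamic relation $\rmd E/\rmd\mu=\Delta N$~\cite{Mateo,Pitaevskii}. Equations (\ref{sound}) and (\ref{main}) then give
\begin{equation}
0<\frac{\rmd\ln E}{\rmd\ln n_1}\le\frac32
\end{equation}
for every such family. The physical mass $-m\,\Delta N$, which sets the force on the wave in an axial trap, is therefore negative on all stationary branches, including those that have not been computed.

The net flux is well suited to Bragg spectroscopy. If collisions during the pulse are negligible, an atom with axial velocity $v$ is scattered with a probability $T(\delta-2kv)$~\cite{Stenger,Zambelli}. Here $2k$ is the transferred wave number and $\delta$ is the detuning from the resonance of atoms at rest. For a rectangular pulse of any length and area, $T$ is an even function. The centroid of the spectrum, taken with symmetric limits, is then $2k$ times the mean axial velocity, which is the net flux per atom. Only numbers of scattered atoms enter, so blurring of the image does not affect it, and the total axial momentum is conserved during free expansion. As in~\cite{Bongs}, spatial resolution is needed to separate the solitary wave from other excitations, and velocities have to be referred to the surrounding condensate. Equation (\ref{main}) predicts that the contribution of a moving subsonic solitary wave to the centroid is always opposite to its velocity, whatever its internal structure.

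\section{Conclusions}

We have derived an exact sum rule for solitary waves of the three-dimensional Gross-Pitaevskii equation in a harmonic waveguide. It shows that the reverse flux observed for dark solitons in~\cite{Bongs} is shared by every moving subsonic solitary wave, at every density. It also excludes sonic solitary waves and bounds the flux in terms of the density modulation and the excitation energy.

The result applies to an infinite guide with isotropic harmonic confinement, in mean field theory. It holds for whichever solitary waves exist, and for the existence of moving ones we rely on the numerical work of~\cite{Mateo,KP1,KP2}. It fixes the sign of the net flux and not that of the local velocity, which takes both signs near a vortex. We have not excluded supersonic solitary waves, but have shown that they would carry an excess of atoms. The derivation of the sum rule uses the trap only through the ground state and its displacement field. An extension to anisotropic guides would therefore mainly require a counterpart of the bounds (\ref{zbounds}).

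\end{document}
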